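\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem*{FFP}{Fibred Fatou Problem}
\newtheorem*{mthm}{Theorem A}
\newtheorem*{subthm}{Theorem A$'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\lx}{\mathtt{x}}
\newcommand{\lh}{\mathtt{h}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lp}{\mathtt{p}}
\newcommand{\lqq}{\mathtt{q}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\dist}{\operatorname{dist}}

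\begin{document}

\title[Non-hyperbolicity inside the connectedness locus]
{Robust non-hyperbolicity inside the connectedness locus of fibred quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the analogue of Fatou's conjecture is false for quadratic polynomials driven by a dynamical system. Over an explicit minimal, uniquely ergodic subshift of zero entropy, there is an open set of H\"older parameters for which every fibre Julia set is connected and the Julia set contains a compact invariant set with zero Lyapunov exponent. The open set is centred at a real parameter with finitely many values, so the same conclusion holds in finite-dimensional complex and real families.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stability and hyperbolicity}
Fatou's conjecture for the family $z^2+c$ asserts that hyperbolic parameters are dense. Stable parameters are dense \cite{MSS83,L83}, and the conjecture is equivalent to the assertion that every interior point of the Mandelbrot set is hyperbolic. Density of hyperbolicity in the real family is a theorem of Graczyk--\'Swi\k{a}tek \cite{GS97} and Lyubich \cite{L97}. See \cite{Du26} for an account of the complex case.

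This paper concerns the same question when the parameter is driven by another system. Let $\sigma$ be a homeomorphism of a compact metric space $\Omega$. A continuous function $c:\Omega\to\C$ defines the \emph{fibred quadratic polynomial}
\[
f_c(\omega,z)=\bigl(\sigma\omega,\ z^2+c(\omega)\bigr).
\]
Write $f_c^n(\omega,z)=(\sigma^n\omega,f^n_{c,\omega}(z))$. Let $K_{c,\omega}$ be the set of $z$ for which $(f^n_{c,\omega}(z))_{n\ge0}$ is bounded, and let $J_{c,\omega}=\partial K_{c,\omega}$. The \emph{Julia set} $J_c$ is the closure of $\bigcup_\omega\{\omega\}\times J_{c,\omega}$. It is compact and forward invariant. The parameter $c$ is \emph{hyperbolic} if there are $C>0$ and $\alpha>1$ such that
\[
|(f^n_{c,\omega})'(z)|\ge C\alpha^n\quad\text{for all }(\omega,z)\in J_c,\ n\ge0.
\]
The role of the Mandelbrot set is played by the \emph{connectedness locus}
\[
\cM(\Omega)=\{c:\ 0\in K_{c,\omega}\text{ for every }\omega\in\Omega\},
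\]
which consists of the parameters for which all $J_{c,\omega}$ are connected. The foundations of this theory are due to Sester \cite{S99} and Jonsson \cite{J99}. In particular, hyperbolicity is characterised by the postcritical set just as for a single polynomial.

Open sets of non-hyperbolic fibred polynomials are known. Dom\'{\i}nguez \cite{Do} obtained them over circle rotations, where the critical set is connected and can join two different basins. For polynomial skew products, Dujardin \cite{Dj17} and Taflin \cite{T21} used blenders to produce open sets of bifurcations. Bifurcations of critical points cannot occur in the interior of the connectedness locus, because the critical orbits are uniformly bounded there; see Astorg and Bianchi \cite{AB}, who also proved that hyperbolicity propagates through a stable family of polynomial skew products. Comerford \cite{C13} constructed a sequence of quadratic polynomials with invariant line fields on its Julia sets, but this concerns one sequence and not an open set. Thus the counterpart of the statement about the interior of the Mandelbrot set is the following problem, which to our knowledge has remained open.

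\begin{FFP}
Let $c$ range over the H\"older functions on $\Omega$ or, when $\Omega$ is a subshift, over the functions of finitely many given coordinates. Is every interior point of the connectedness locus hyperbolic?
\end{FFP}

We answer it in the negative. For a two-sided subshift $\Omega$ on a finite alphabet and $0<\theta<1$, let $\cH_\theta$ be the Banach space of functions $c:\Omega\to\C$ with finite norm
\[
\|c\|_\theta=\sup|c|+\sup\bigl\{\theta^{-n}|c(\omega)-c(\omega')|:\ n\ge0,\ \omega_i=\omega_i'\text{ for }|i|\le n\bigr\}.
\]
A non-empty compact set $\Lambda$ with $f_c(\Lambda)=\Lambda$ is called \emph{neutral} if it contains no critical point and
\[
\lim_{n\to\infty}\frac1n\log|(f^n_{c,\omega})'(z)|=0\quad\text{uniformly in }(\omega,z)\in\Lambda.
\]

\begin{mthm}
There are an infinite, minimal, uniquely ergodic subshift $\Omega$ of zero entropy and a function $c_*:\Omega\to\R$, depending only on $(\omega_0,\omega_1)$, with the following property. For every $0<\theta<1$ there is an open ball $\cU\subset\cH_\theta$ centred at $c_*$ such that, for every $c\in\cU$,
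\begin{enumerate}[\rm (1)]
\item $c$ belongs to $\cM(\Omega)$;
\item $J_c$ contains a neutral set, which lies in $\Omega\times\R$ if $c$ is real.
\end{enumerate}
In particular, $\cU$ is an open subset of the connectedness locus which contains no hyperbolic parameter.
\end{mthm}

\begin{rmk}[Finite-dimensional and real families]
The ball $\cU$ meets the finite-dimensional space of functions of $(\omega_0,\omega_1)$ in a non-empty open set. Likewise, the connectedness locus of the one-parameter family $z^2+c_*(\omega)+t$ contains a disc of non-hyperbolic parameters $t$. The real elements of $\cU$ form an open set of real fibred quadratic maps which have bounded critical orbits and an ergodic measure with zero exponent in the fibre. Hence the theorem of \cite{GS97,L97} does not extend to driven maps either.
\end{rmk}

\begin{rmk}[Method]
Robust zero exponents have been obtained by selecting the itineraries after the system has been perturbed, as in \cite{BBD14}. Here the itineraries are fixed in advance. We arrange them so that the errors made in several copies of one word cancel, and we repeat this at every scale. The idea of such a recursive cancellation comes from dynamical decoupling in quantum control \cite{VL98,KL05}. Orbits that are insensitive to parameters up to a finite order also appear in Berger's parablenders \cite{B16}. No result of these papers is used below. The points specific to our setting are that errors in a multiplier can be cancelled only by means of nonlinearity, and that every critical orbit created along the way has to stay bounded.
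\end{rmk}

\begin{rmk}[Scope]
The subshift is constructed for the purpose, and the proof uses H\"older continuity. We make no claim about the interior of $\cM(\Omega)$ in the uniform norm, nor about bases such as a rotation or a full shift.
\end{rmk}

\subsection{The base}
In this subsection and the next we define $\Omega$ and $c_*$. They depend on one large even integer $m$, which will be fixed in Section \ref{s.blocks}.

The alphabet is $\{\lx,\lh,\la,\lp,\lqq,\lb\}$. The letters other than $\lx$ are called \emph{folds}. For $k\ge1$ put
\[
j(k)=2^\nu-1,\quad\text{where $2^\nu$ is the largest power of $2$ dividing $k$}.
\]
Thus $0\le j(k)\le k-1$. Moreover, $j(k)=0$ if $k$ is odd, and $j(k)$ is odd if $k$ is even. For a word $W$, let $Q(W)=W\lqq W\lp W\lqq W$. Define
\begin{equation}\label{words}
W_0=\lx^{2m},\qquad
W_k=\lh\,\la\;Q(W_{j(k)})\;\lp\;Q(W_{k-1})\;\lp\;Q(W_{j(k)})\;\lb\,\lx^{5m}.
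\end{equation}
For $k\ge 1$, the twelve copies of earlier words in \eqref{words} are the \emph{children} of $W_k$. They form three \emph{quadruples}. The children in the middle quadruple are \emph{inner} and the others are \emph{outer}. Children, children of children, and so on, are \emph{descendants}. The remaining $5m+14$ letters are the \emph{own letters} of $W_k$. The length $L_k=|W_k|$ satisfies $L_k\ge4L_{k-1}$.

Let $\Omega$ be the set of two-sided sequences all of whose finite subwords occur in some $W_k$, and let $\sigma$ be the shift. Since $W_{k-1}$ occurs in $W_k$ away from both ends, the cylinder
\[
[W_k]=\{\omega\in\Omega:\ \omega_0\cdots\omega_{L_k-1}=W_k\}
\]
is non-empty for every $k$.

\begin{lem}\label{base}
The subshift $\Omega$ is infinite, minimal and uniquely ergodic, and it has zero entropy.
\end{lem}
\noindent
The proof is routine and is postponed to Appendix \ref{apdx}.

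\subsection{The fibre maps}
Put
\[
\lambda=1-\sqrt5,\qquad N=\lambda^m,\qquad g_\pm(w)=w^2\pm w.
\]
As $m$ is even, $N$ is positive, and $N\to\infty$ as $m\to\infty$. To the six letters we assign the polynomials
\begin{equation}\label{letters}
\begin{aligned}
\varphi_\lx(z)&=z^2+\lambda z, &\qquad
\varphi_\lp(z)&=N^{-4}\bigl(1+g_+(N^2z-1)\bigr),\\
\varphi_\lh(z)&=z^2+N^{-1}z, &
\varphi_\lqq(z)&=N^{-4}\bigl(1+g_-(N^2z-1)\bigr),\\
\varphi_\la(z)&=N^{-4}\bigl(1+g_+(N^2z)\bigr), &
\varphi_\lb(z)&=N^{-4}g_+(N^2z-1).
\end{aligned}
\end{equation}
All of them are real, monic and quadratic. The five fold polynomials tend to $z^2$ as $m\to\infty$.

For each letter $\ell$ write $\varphi_\ell(z)=(z-\xi_\ell)^2+v_\ell$, and define
\[
c_*(\omega)=v_{\omega_0}-\xi_{\omega_1}.
\]
The real change of coordinates $(\omega,z)\mapsto(\omega,z+\xi_{\omega_0})$ conjugates $f_{c_*+\eta}$ to
\begin{equation}\label{Feta}
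F_\eta(\omega,z)=\bigl(\sigma\omega,\ \varphi_{\omega_0}(z)+\eta(\omega)\bigr).
\end{equation}
We use for $F_\eta$ the terminology introduced for $f_c$. By Lemma \ref{base}, Theorem A reduces to the following statement.

\begin{subthm}
Let $m$ be a sufficiently large even integer. For every $0<\theta<1$ there is $\varepsilon>0$ such that, whenever $\|\eta\|_\theta\le\varepsilon$, all critical orbits of $F_\eta$ are bounded and the Julia set of $F_\eta$ contains a neutral set. If $\eta$ is real, this set lies in $\Omega\times\R$.
\end{subthm}

Section \ref{s.chains} contains the combinatorics of the words $W_k$. In Section \ref{s.blocks} we study one step of the recursion \eqref{words} and prove the key cancellation (Proposition \ref{cancel}). In Section \ref{s.pert} we show that this step can be repeated indefinitely for $F_\eta$. The two assertions of Theorem A$'$ are Theorems \ref{conn} and \ref{neut} in Section \ref{s.final}.

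\section{Chains of words}\label{s.chains}

\subsection{Deep steps and gaps}
A \emph{chain} is a finite sequence of steps $k_0\to k_1\to\cdots\to k_r$, each of which is either an \emph{inner step} $k\to k-1$ or an \emph{outer step} $k\to j(k)$, with $k\ge1$. It describes a passage from $W_{k_0}$ to one of its descendants. In this section $S\ge2$ is a power of $2$. An inner step $k\to k-1$ is \emph{$S$-deep} if $S$ divides $k$. Note that
\begin{equation}\label{jS}
j(k)\ge S-1\ \text{ if }S\mid k,\qquad j(k)\le S/2-1\ \text{ if }S\nmid k.
\end{equation}

\begin{lem}\label{chain}
A chain without $S$-deep steps has fewer than $3S$ steps.
\end{lem}
\begin{proof}
Indices decrease strictly, so at most $S-1$ steps remain once the index is less than $S$. It suffices to show that this happens within $2S$ steps, unless the chain ends earlier.

There are at most $S-1$ consecutive inner steps, so one of the first $S$ steps is outer. The first outer step lands at an index $2^\nu-1$. If $2^\nu\le S$, we are done. Otherwise, the next outer step occurs within $S$ further steps and starts from some $k$ with $2^\nu-S\le k\le2^\nu-1$. No such $k$ is divisible by $2S$, and hence $j(k)\le S-1$.
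\end{proof}

\begin{lem}\label{gaps}
There are integers $\gamma_S$ with $\gamma_S/L_{S-1}\to0$ as $S\to\infty$ such that every $W_k$ with $k\ge S-1$ has a decomposition
\begin{equation}\label{decomp}
W_k=u_0\,W_{S-1}\,u_1\,W_{S-1}\cdots W_{S-1}\,u_r,\qquad r\ge1,\quad |u_i|\le\gamma_S.
\end{equation}
If $k\ge S$, the displayed copies of $W_{S-1}$ are descendants of $W_k$.
\end{lem}
\begin{proof}
For $k=S-1$ take the trivial decomposition. For $k\ge S$, call a child \emph{large} if its index is at least $S-1$, and decompose the large children recursively. The inner children are large. By \eqref{jS}, the outer children are large exactly when $S\mid k$, and the number of letters of $W_k$ outside its large children is at most
\[
D_S=8L_{S/2-1}+5m+14.
\]

The first copy of $W_{S-1}$ is reached by passing repeatedly to the first large child. Such a step is outer when $S$ divides the current index, so the resulting chain has no $S$-deep step. Lemma \ref{chain} gives $|u_0|\le3SD_S$. In the same way $|u_r|\le3SD_S$.

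Any other $u_i$ is either an interior gap of a large child, or consists of the last gap of a large child, at most $D_S$ further letters, and the first gap of the next large child. By induction we may take $\gamma_S=(6S+1)D_S$. Since $L_{S-1}\ge4^{S/2}L_{S/2-1}$, the ratio $\gamma_S/L_{S-1}$ tends to $0$.
\end{proof}

\subsection{Rounds}
A \emph{round} is a word consisting of between one and five folds followed by $\lx^{2m}$ or $\lx^{5m}$.

\begin{lem}\label{rounds}
Every $\omega\in\Omega$ is a concatenation of rounds. Every occurrence in $\omega$ of a word $W_k$ with $k\ge1$ ends at the end of a round.
\end{lem}
\begin{proof}
We show by induction that $W_k$, $k\ge1$, is a concatenation of rounds, the first of which has two folds if $k$ is odd and four if $k$ is even.

The word $W_k$ is made of $\lh\la W_{j(k)}$, then eleven groups consisting of one fold and one child, and finally the round $\lb\lx^{5m}$. Each of the eleven groups is a concatenation of rounds, by the induction hypothesis or because the child is $\lx^{2m}$. If $k$ is odd, the first group is $\lh\la\lx^{2m}$. If $k$ is even, then $j(k)$ is odd, and the first group is a concatenation of rounds beginning with four folds. This completes the induction.

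Consequently, in $\omega$ the maximal runs of folds have length at most five, and the maximal runs of $\lx$ have length $2m$ or $5m$. Both assertions follow, the second because $W_k$ ends with $\lb\lx^{5m}$.
\end{proof}

\section{Cancellation in a block}\label{s.blocks}

In this section, $O(\cdot)$ and $o(\cdot)$ refer to $m\to\infty$ through even integers. The estimates are uniform in the polynomials and additive constants under consideration.

\subsection{The trap}
The polynomial $\varphi_\lx$ is conjugate to $z^2-1$. Its critical point $\xi=(\sqrt5-1)/2$ and its critical value $v=\xi-1$ form a superattracting cycle $P=\{\xi,v\}$. Let $\cB$ be the basin of $P$, and put $I=[v,\xi]\setminus\{0\}$.

The map $\varphi_\lx$ is decreasing on $[v,\xi]$, exchanges the end points and fixes $0$ with multiplier $\lambda<-1$. The fixed points of $\varphi_\lx^2$ are $v$, $0$, $\xi$ and $\sqrt5$. It follows that
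\begin{equation}\label{I}
\varphi_\lx(I)=I\subset\cB.
\end{equation}
Also $z\mapsto z^2$ maps $I$ into itself. We can therefore fix $0<\rho<1$ such that the \emph{trap}
\[
\Delta=\{z:\dist(z,P)\le\rho\}
\]
and its images under $z\mapsto z^{2^i}$, $1\le i\le5$, are contained in $\cB$. Let $\Delta'=\{z:\dist(z,P)\le\rho/2\}$.

The polynomials
\[
\psi_n(y)=\varphi_\lx^n(\lambda^{-n}y)
\]
satisfy $\psi_n(0)=0$ and $\psi_n'(0)=1$. By the classical linearisation theorem for a repelling fixed point \cite[\S8]{M06}, they converge locally uniformly on $\C$ to an entire function $\psi$ with $\psi(\lambda y)=\varphi_\lx(\psi(y))$. For small real $y\ne0$ we have $\psi(y)\in I$. The functional equation and \eqref{I} then give
\begin{equation}\label{psiR}
\psi(\R\setminus\{0\})\subset\cB,
\end{equation}
and show that $\psi$ takes values arbitrarily close to $P$. Fix $R\ge2$ such that
\begin{equation}\label{R}
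\psi(\{|y|\le R\})\text{ meets both }\Delta'\text{ and }\{|z|\ge4\}.
\end{equation}
The constants $\rho$ and $R$ do not depend on $m$.

Words are read from left to right. Thus a composition along a word applies first the map of its first letter.

\begin{lem}\label{trap}
For every large $m$ there is $\varepsilon_0>0$ with the following properties, where each occurrence of a letter $\ell$ stands for a map $\varphi_\ell+t$ with its own constant $|t|\le\varepsilon_0$.
\begin{enumerate}[\rm (1)]
\item The composition along any round maps $\Delta$ into $\Delta$.
\item The orbit of the critical point of any letter $\lx$ of a round lies in $\Delta$ at the end of that round.
\item If $|z|\ge3$, then $|\varphi_\ell(z)+t|\ge\frac32|z|$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that all constants vanish. The fold polynomials tend to $z^2$, so for large $m$ the images of $\Delta$ under at most five of them lie in a compact subset of $\cB$ independent of $m$. Both $\varphi_\lx^{2m}$ and $\varphi_\lx^{5m}$ map this set into $\Delta'$ when $m$ is large. The critical orbit of $\varphi_\lx$ stays in $P$. For fixed $m$ there are finitely many rounds, so (1) and (2) follow by continuity. Assertion (3) follows from \eqref{letters} and $|\lambda|<5/4$.
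\end{proof}

\subsection{A class of return maps}
Consider the discs
\[
\D=\{|z|\le RN^{-2}\},\qquad \D_0=\{|z|\le2N^{-4}\}.
\]
We assume $N\ge2$, so that the radius of $\D_0$ is at most a quarter of that of $\D$. The supremum norm on $\D$ is denoted by $\|\cdot\|$.

The \emph{error} of a polynomial $E$ is the function $e(y)=E(N^{-2}y)-\psi(y)$. For $\tau\in\{1/2,1\}$, let $\cC_\tau$ be the set of polynomials whose error satisfies
\begin{equation}\label{class}
\sup_{|y|\le R}|e(y)|\le\tau\rho/2,\qquad |e(0)|\le\tau N^{-4},\qquad |e'(0)|\le\tau N^{-7/4}.
\end{equation}
We abbreviate $\kappa=N^{-2}$ and $\delta=N^{-7/4}$, so that $\delta^2\le\kappa\le\delta$.

Let $E\in\cC_1$ and $\mu=e'(0)$. The function $\psi+e$ is bounded on $|y|\le R$ independently of $m$. Hence
\[
E(N^{-2}y)=e(0)+(1+\mu)y+O(|y|^2)\quad\text{for }|y|\le1.
\]
Thus the \emph{normalised map} $A_E(w)=N^2E\bigl(N^{-4}(1+w)\bigr)-1$ satisfies, on every fixed bounded set of $w$,
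\begin{equation}\label{A}
A_E(w)=w+\mu(1+w)+O(\kappa),\qquad A_E'(w)=1+\mu+O(\kappa),\qquad|\mu|\le\delta.
\end{equation}
The second estimate follows from the first by Cauchy's inequality.

Let $\bE=(E_1,\dots,E_{12})\in\cC_1^{12}$ and $\bt=(t_1,\dots,t_{5m+14})\in\C^{5m+14}$, and put $|\bt|=\max|t_n|$. In the formula \eqref{words} for $W_k$, replace the $i$-th child by $E_i$ and the $n$-th own letter $\ell$ by $\varphi_\ell+t_n$. We call these maps the \emph{factors} and denote their composition by $\cR(\bE;\bt)$. Similarly, for $\bt\in\C^{2m}$, we denote by $\cR_0(\bt)$ the composition of the $2m$ factors $\varphi_\lx+t_n$.

To follow an orbit through $\cR(\bE;\bt)$ we use the \emph{normalised coordinate} $w$ defined by
\[
\begin{array}{ll}
z=N^{-2}w\ \text{ after the own letter }\lh,\qquad & z=N^{-4}(1+w)\ \text{ before a child},\\[2pt]
z=N^{-4}w\ \text{ after the own letter }\lb, & z=N^{-2}(1+w)\ \text{ after a child}.
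\end{array}
\]
In this coordinate $E_i$ becomes $A_i=A_{E_i}$, the maps $\varphi_\la$, $\varphi_\lp$, $\varphi_\lb$ become $g_+$, and $\varphi_\lqq$ becomes $g_-$. Since $N^5=\lambda^{5m}$, we obtain
\begin{equation}\label{formula}
\cR(\bE;0)(N^{-2}y)=\psi_{5m}\bigl(N\Phi(N^{-1}y+N^{-2}y^2)\bigr),
\end{equation}
where
\[
\Phi=g_+\circ A_{12}\circ g_-\circ A_{11}\circ g_+\circ\cdots\circ A_2\circ g_-\circ A_1\circ g_+.
\]

\begin{lem}\label{step}
For every large $m$ there are $\varepsilon_0>0$ and $\Gamma\ge2$ such that the following hold for all $\bE\in\cC_1^{12}$ and $|\bt|\le\varepsilon_0$.
\begin{enumerate}[\rm (1)]
\item For each of the fourteen own folds, the part of $\cR(\bE;\bt)$ which begins with this fold sends the critical point of the fold into $\Delta$.
\item An orbit starting in $\D$ lies in $\D_0$ immediately before each factor $E_i$.
\item Along an orbit starting in $\D_0$, the derivative of every factor has modulus in $[\Gamma^{-1},\Gamma]$.
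\item If also $\tilde\bE\in\cC_1^{12}$ and $|\tilde\bt|\le\varepsilon_0$, then
\[
\|\cR(\bE;\bt)-\cR(\tilde\bE;\tilde\bt)\|\le\Gamma\max\bigl\{|\bt-\tilde\bt|,\ \max_i\|E_i-\tilde E_i\|\bigr\}.
\]
\end{enumerate}
Assertions {\rm(3)} and {\rm(4)} also hold for $\cR_0$, with the $E_i$ omitted.
\end{lem}
\begin{proof}
We require $\varepsilon_0\le N^{-6}$. The constants attached to the folds then change the normalised coordinate by $O(\kappa)$. By \eqref{A}, on bounded sets, each normalised factor from $\la$ to $\lb$ is $O(\delta)$-close to the identity or to $g_\pm$. The number of these factors does not depend on $m$.

In (1) and (3) we first take the constants attached to the letters $\lx$ to be zero. The conclusions will hold with room to spare. Once $m$ is fixed, they persist for small $\varepsilon_0$ by uniform continuity.

(1) The critical value of each unperturbed fold has normalised coordinate $-1/4$. Let $T$ be the finite set of images of $-1/4$ under compositions of at most thirteen maps $g_\pm$, including the empty composition. A monic polynomial with integer coefficients sends non-integer rationals to non-integer rationals. Hence $T\subset\R\setminus\{0\}$.

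After the letter $\lb$, the critical orbit in question is at $N^{-4}w$ with $\dist(w,T)=o(1)$. Its final position is
\[
\varphi_\lx^{5m}(N^{-4}w)=\varphi_\lx^m(\psi_{4m}(w)).
\]
By \eqref{psiR}, for large $m$ the point $\psi_{4m}(w)$ lies in a compact subset of $\cB$ independent of $m$. So the final position is in $\Delta'$ when $m$ is large.

(2) For a point of $\D$, the normalised coordinate after $\lh$ is $O(N^{-1})$. As $g_\pm(0)=0$, it remains $O(N^{-1})$ up to the letter $\lb$. The orbit therefore enters each $E_i$ at a point $N^{-4}(1+o(1))\in\D_0$.

(3) For a point of $\D_0$, all the normalised coordinates are $O(\delta)$. Up to a factor $1+o(1)$, the modulus of the derivative is $N^{-1}$ for $\lh$, it is $N^{-2}$ for the other folds, and it is $N^2$ for each $E_i$. The last $5m$ factors are applied at the points
\[
\psi_n(\lambda^{n-5m}Nw),\quad 0\le n<5m,\quad\text{where }Nw=O(N^{-3/4}).
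\]
These points are uniformly $o(1)$, so the derivatives there are $\lambda+o(1)$. For $\cR_0$ the relevant points are $\psi_n(\lambda^nz)$ with $|\lambda^nz|\le2N^{-2}$, and the same argument applies.

(4) Fix $m$, and compare the two orbits of a point of $\D$ factor by factor. By (2), the maps $E_i$ and $\tilde E_i$ are evaluated only on the convex set $\D_0$, where their derivatives are $O(N^2)$ by \eqref{A}. The other factors are quadratic polynomials evaluated on a bounded set. Hence all factors have a common Lipschitz constant depending only on $m$, and (4) follows for a suitable $\Gamma$. The same proof works for $\cR_0$.
\end{proof}

\subsection{The cancellation}
A change in a single $E_i$ can be greatly amplified by $\cR$. The next proposition shows that errors shared by the four members of a quadruple are nevertheless suppressed. Two cancellations are involved. First, $g_-'(0)=-1$, so displacements produced on the two sides of $\lqq$ have opposite effects. Secondly, $1+g_-(w)$ agrees with $1/(1+w)$ up to second order, and inversion reverses an error in the multiplier.

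\begin{prop}\label{cancel}
For every large $m$, the following hold if $\varepsilon_0$ is small enough. If $|\bt|\le\varepsilon_0$, then $\cR_0(\bt)\in\cC_1$. If $|\bt|\le\varepsilon_0$, $\bE\in\cC_1^{12}$, and
\begin{equation}\label{balanced}
\|E_i-E_{i'}\|\le\varepsilon_0\quad\text{whenever $i$ and $i'$ belong to the same quadruple},
\end{equation}
then $\cR(\bE;\bt)\in\cC_1$.
\end{prop}
\begin{proof}
The error of $\cR_0(0)$ is $\psi_{2m}-\psi$. It tends to zero on $|y|\le R$ and vanishes at $0$ together with its derivative. Thus $\cR_0(0)\in\cC_{1/2}$ for large $m$.

We next show that $\cR(\bE;0)\in\cC_{1/2}$ when the members of each quadruple are equal. Let $A$ be the common normalised map of one quadruple, with $\mu$ as in \eqref{A}. The quadruple and its three separating folds act as
\[
C=B\circ g_+\circ B,\qquad\text{where }B=A\circ g_-\circ A.
\]
These maps, and $\Phi$, are bounded on the unit disc independently of $m$. Their second derivatives are therefore $O(1)$ near $0$.

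Put $s=A(0)=\mu+O(\kappa)=O(\delta)$. By \eqref{A},
\begin{align*}
B(0)&=A(s^2-s)=s+(1+O(\delta))(s^2-s)=O(\delta^2),\\
B'(0)&=(1+\mu)^2(2\mu-1)+O(\kappa)=-1+3\mu^2+2\mu^3+O(\kappa)=-1+O(\kappa).
\end{align*}
With $\beta=B(0)$, it follows that
\begin{align*}
C(0)&=B(\beta+\beta^2)=\beta\bigl(1+B'(0)\bigr)+O(|\beta|^2)=O(\kappa\delta^2),\\
C'(0)&=B'(\beta+\beta^2)(1+2\beta)B'(0)=1+O(\kappa).
\end{align*}
The map $\Phi$ is a composition of three such maps $C$ and four copies of $g_+$, and $g_+(0)=0$, $g_+'(0)=1$. As $\kappa\delta^2=N^{-11/2}$, we get
\begin{equation}\label{Phi}
\Phi(0)=O(N^{-11/2}),\qquad \Phi'(0)=1+O(N^{-2}).
\end{equation}

Let $e$ be the error of $\cR(\bE;0)$. By \eqref{Phi},
\[
N\Phi(N^{-1}y+N^{-2}y^2)=y+O(N^{-1})\quad\text{for }|y|\le R.
\]
Since $\psi_{5m}\to\psi$ locally uniformly, \eqref{formula} gives $\sup_{|y|\le R}|e(y)|=o(1)$. It also gives
\begin{align*}
e(0)&=\psi_{5m}(N\Phi(0))=O(N^{-9/2})=o(N^{-4}),\\
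e'(0)&=\psi_{5m}'(N\Phi(0))\,\Phi'(0)-1=O(N^{-2})=o(N^{-7/4}).
\end{align*}
Hence $\cR(\bE;0)\in\cC_{1/2}$ for large $m$.

Finally, fix $m$ and assume only \eqref{balanced}. Let $\tilde\bE$ be obtained from $\bE$ by replacing each $E_i$ by the first member of its quadruple. By Lemma \ref{step}(4), the errors of $\cR(\bE;\bt)$ and $\cR(\tilde\bE;0)$ differ by at most $\Gamma\varepsilon_0$ on $|y|\le R$. By Cauchy's inequality, so do their derivatives at $0$. The same is true of $\cR_0(\bt)$ and $\cR_0(0)$. It remains to decrease $\varepsilon_0$ so that $\Gamma\varepsilon_0\le\min\{\rho/4,\,N^{-4}/2\}$.
\end{proof}

From now on $m$, $\varepsilon_0$ and $\Gamma$ are fixed so that Lemmas \ref{trap} and \ref{step} and Proposition \ref{cancel} hold. None of them depends on $\theta$.

\section{Perturbations}\label{s.pert}

For $\omega\in[W_k]$, consider the polynomial
\[
E_{k,\omega}=F^{L_k}_{\eta,\omega}.
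\]
If $k\ge1$, it has the form $\cR(\bE;\bt)$, where the $E_i$ are the polynomials of the children and the $t_n$ are values of $\eta$. Different occurrences of the same word give different polynomials, because $\eta$ depends on the surrounding letters. We have to check that this difference stays below the bound in \eqref{balanced} at every level.

\begin{prop}\label{all}
For every $0<\theta<1$ there is $0<\varepsilon\le\varepsilon_0$ such that, if $\|\eta\|_\theta\le\varepsilon$, then $E_{k,\omega}\in\cC_1$ for all $k\ge0$ and $\omega\in[W_k]$.
\end{prop}
\begin{proof}
As $L_{S-1}\ge4^{S-1}$, we can choose a power of two $S\ge2$ with
\begin{equation}\label{S}
\Gamma^{3S}\theta^{L_{S-1}}\le1.
\end{equation}
Put $\varepsilon=\varepsilon_0\Gamma^{-3S}$. For $i,n\ge0$ define
\[
V_i(n)=\sup\bigl\{\|E_{i,\omega}-E_{i,\omega'}\|:\ \omega,\omega'\in[W_i],\ \omega_l=\omega'_l\text{ for }-n\le l<L_i+n\bigr\}.
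\]
For $\omega,\omega'$ as in this definition and $0\le l<L_i$, we have $|\eta(\sigma^l\omega)-\eta(\sigma^l\omega')|\le\varepsilon\theta^n$.

We argue by induction on $k$. The case $k=0$ is contained in Proposition \ref{cancel}. Let $k\ge1$, and suppose that the assertion holds for all smaller indices. An inner child of $W_i$ has at least $L_{j(i)}$ letters of $W_i$ on each side. Hence Lemma \ref{step}(4) gives $V_0(n)\le\Gamma\varepsilon\theta^n$ and
\[
V_i(n)\le\Gamma\max\bigl\{\varepsilon\theta^n,\ V_{j(i)}(n),\ V_{i-1}(n+L_{j(i)})\bigr\}\qquad(1\le i<k).
\]
Iterating these inequalities, we find for each $i<k$ a chain starting at $i$, with $r\ge0$ steps say, such that
\[
V_i(0)\le\varepsilon\,\Gamma^{r+1}\theta^{\Sigma}.
\]
Here $\Sigma$ is the sum of $L_{j(i')}$ over the inner steps $i'\to i'-1$ of the chain.

By Lemma \ref{chain}, the chain has at least $d=\lfloor r/(3S)\rfloor$ steps which are $S$-deep. By \eqref{jS}, each of them contributes at least $L_{S-1}$ to $\Sigma$. Since $r+1\le3S(d+1)$, it follows from \eqref{S} that
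\[
V_i(0)\le\varepsilon\,\Gamma^{3S}\bigl(\Gamma^{3S}\theta^{L_{S-1}}\bigr)^d\le\varepsilon_0\qquad(i<k).
\]
Thus the children of any occurrence of $W_k$ satisfy \eqref{balanced}, and Proposition \ref{cancel} yields $E_{k,\omega}\in\cC_1$.
\end{proof}

\section{Connectedness and neutrality}\label{s.final}

Fix $\theta$, let $\varepsilon$ be given by Proposition \ref{all}, and let $\|\eta\|_\theta\le\varepsilon$. We write $F=F_\eta$. By Proposition \ref{all}, Lemma \ref{step} applies to every occurrence of every $W_k$. By Lemmas \ref{rounds} and \ref{trap}, an orbit which lies in $\Delta$ at the end of a round is bounded, and an orbit which reaches $\{|z|\ge3\}$ tends to infinity.

\subsection{Connectedness}

\begin{thm}\label{conn}
Every critical orbit of $F$ is bounded.
\end{thm}
\begin{proof}
The set of $\omega$ for which the critical point $(\omega,\xi_{\omega_0})$ has a bounded orbit is
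\[
\bigl\{\omega\in\Omega:\ |F^n_\omega(\xi_{\omega_0})|\le3\text{ for all }n\ge0\bigr\},
\]
which is closed. By the definition of $\Omega$, the sequences whose position $0$ lies in an occurrence of some $W_k$ are dense. It is therefore enough to consider such a sequence $\omega$.

If $\omega_0=\lx$, the critical orbit lies in $\Delta$ at the end of the current round, by Lemma \ref{trap}(2). If $\omega_0$ is a fold, it is an own letter of an occurrence of some $W_i$ with $1\le i\le k$. By Lemma \ref{step}(1), the critical orbit lies in $\Delta$ at the end of this occurrence, which is the end of a round by Lemma \ref{rounds}. In both cases the orbit is bounded.
\end{proof}

\subsection{Neutrality}

\begin{lem}\label{slow}
For every $\chi>0$ there is $C_\chi$ with the following property. Let $k\ge0$, $\omega\in[W_k]$, $z\in\D_0$, and put $d_l=|\varphi'_{\omega_l}(F^l_\omega(z))|$ for $0\le l<L_k$. Then $\Gamma^{-1}\le d_l\le\Gamma$, and
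\begin{equation}\label{sum}
\bigl|\log(d_l\,d_{l+1}\cdots d_{l+n-1})\bigr|\le\chi n+C_\chi\qquad(0\le l<l+n\le L_k).
\end{equation}
\end{lem}
\begin{proof}
By repeated use of Lemma \ref{step}(2), the orbit lies in $\D_0$ at the beginning of every descendant of $W_k$. By Lemma \ref{step}(3), each $d_l$ lies in $[\Gamma^{-1},\Gamma]$, and so does the product of the $d_l$ over any whole descendant.

Using Lemma \ref{gaps}, choose $S$ with $(1+\gamma_S)\log\Gamma\le\chi L_{S-1}$. Suppose that $k\ge S$, and consider the decomposition \eqref{decomp}. An interval of length $n$ contains at most $n/L_{S-1}$ whole copies of $W_{S-1}$. The rest of it is covered by at most $n/L_{S-1}+1$ gaps and two further copies. So the left side of \eqref{sum} is at most
\[
\Bigl(\frac{(1+\gamma_S)n}{L_{S-1}}+\gamma_S+2L_{S-1}\Bigr)\log\Gamma.
\]
If $k<S$, then $n\le L_{S-1}$ and the same bound is immediate. We may thus take $C_\chi=(\gamma_S+2L_{S-1})\log\Gamma$.
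\end{proof}

\begin{thm}\label{neut}
The Julia set of $F$ contains a neutral set, which lies in $\Omega\times\R$ if $\eta$ is real.
\end{thm}
\begin{proof}
For each $k\ge1$ choose $\omega^k\in[W_k]$. Since $E_{k,\omega^k}\in\cC_1$, it follows from \eqref{R} and \eqref{class} that $E_{k,\omega^k}(\D)$ meets both $\Delta$ and $\{|z|\ge3\}$. Hence, in the fibre over $\omega^k$, the disc $\D$ contains a point with bounded orbit and a point with unbounded orbit. Being connected, it contains a point $z_k$ of the fibre Julia set.

Let $i_k=\lfloor k/2\rfloor$. Passing $k-i_k$ times to an inner child, we reach a descendant $W_{i_k}$ of $W_k$. Let $n_k$ be the position at which it begins. By Lemma \ref{step}(2), the map from the beginning of a word to the beginning of one of its children sends $\D$ into $\D_0$. By Cauchy's inequality, its derivative on $\D_0$ has modulus at most $1/3$. Therefore $F^{n_k}_{\omega^k}(0)\in\D_0$ and
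\begin{equation}\label{close}
\bigl|F^{n_k}_{\omega^k}(z_k)-F^{n_k}_{\omega^k}(0)\bigr|\le3^{-(k-i_k-1)}\operatorname{diam}\D_0\longrightarrow0.
\end{equation}

Let $(\omega^*,z^*)$ be the limit of a subsequence of $F^{n_k}(\omega^k,0)$. The Julia set is closed and forward invariant, so it contains $(\omega^*,z^*)$ by \eqref{close}. If $\eta$ is real, then $z^*$ is real.

The point $F^{n_k}(\omega^k,0)$ belongs to $[W_{i_k}]\times\D_0$, and $L_{i_k}\to\infty$. By continuity, the bounds of Lemma \ref{slow} hold for every finite segment of the forward orbit of $(\omega^*,z^*)$. By continuity again, they hold for every orbit segment in the set $\Lambda$ of accumulation points of this forward orbit. The set $\Lambda$ is non-empty and compact, satisfies $F(\Lambda)=\Lambda$, and is contained in the Julia set. The bound $d_l\ge\Gamma^{-1}$ shows that it contains no critical point. Since $\chi>0$ in \eqref{sum} is arbitrary, $\Lambda$ is neutral. It lies in $\Omega\times\R$ when $\eta$ is real.
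\end{proof}

Theorems \ref{conn} and \ref{neut} prove Theorem A$'$, and hence Theorem A.

\appendix
\section{}\label{apdx}

\begin{proof}[Proof of Lemma \ref{base}]
Call a finite word \emph{admissible} if it occurs in some $W_k$. Let $S\ge2$ be a power of two, and write $L=L_{S-1}$ and $\gamma=\gamma_S$.

By Lemma \ref{gaps}, every admissible word of length $2L+\gamma$ contains $W_{S-1}$, and hence contains every $W_i$ with $i<S$. As $S$ is arbitrary, $\Omega$ is minimal. Both $\lp W_k$ and $\lqq W_k$ are admissible for every $k$. In a periodic orbit, all sufficiently long words have only one extension to the left. Thus $\Omega$ is infinite.

Fix a word $u$. For an admissible word $W$, let $\operatorname{fr}(W)$ be the number of occurrences of $u$ in $W$ divided by $|W|$. If $|W|=n>L$, disjoint copies of $W_{S-1}$ cover all but at most $(n/L+1)\gamma+2L$ letters of $W$. Consequently
\[
|\operatorname{fr}(W)-\operatorname{fr}(W_{S-1})|\le C\Bigl(\frac{\gamma+|u|}{L}+\frac{L+\gamma}{n}\Bigr)
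\]
for an absolute constant $C$. Taking first $S$ and then $n$ large, we see that $\operatorname{fr}(W)$ converges uniformly as $|W|\to\infty$. This is equivalent to unique ergodicity.

Finally, an admissible word of length $n$ is determined by two end pieces of bounded length and a list of at most $n/L$ gaps. There are at most $6^{\gamma+1}$ possibilities for each gap. The entropy is therefore at most $(\gamma+1)L^{-1}\log6$, which tends to $0$ as $S\to\infty$.
\end{proof}

\begin{thebibliography}{BBD14}

\bibitem[AB]{AB} M.~Astorg and F.~Bianchi, \emph{Hyperbolicity and bifurcations in holomorphic families of polynomial skew products}, arXiv:1801.01460.

\bibitem[Ber16]{B16} P.~Berger, \emph{Generic family with robustly infinitely many sinks}, Invent. Math. \textbf{205} (2016), 121--172.

\bibitem[BBD14]{BBD14} J.~Bochi, C.~Bonatti and L.~J.~D\'{\i}az, \emph{Robust vanishing of all Lyapunov exponents for iterated function systems}, Math. Z. \textbf{276} (2014), 469--503.

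\bibitem[Com13]{C13} M.~Comerford, \emph{Non-autonomous Julia sets with measurable invariant sequences of line fields}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 629--642.

\bibitem[Dom]{Do} I.~Dom\'{\i}nguez, \emph{Robust non-hyperbolic fibred quadratic polynomial dynamics}.

\bibitem[Dud]{Du26} D.~Dudko, \emph{On the MLC conjecture and the renormalization theory in complex dynamics}, arXiv:2512.24171.

\bibitem[Duj17]{Dj17} R.~Dujardin, \emph{Non-density of stability for holomorphic mappings on $\mathbb{P}^k$}, J. \'Ec. polytech. Math. \textbf{4} (2017), 813--843.

\bibitem[G\'S97]{GS97} J.~Graczyk and G.~\'Swi\k{a}tek, \emph{Generic hyperbolicity in the logistic family}, Ann. of Math. (2) \textbf{146} (1997), 1--52.

\bibitem[Jon99]{J99} M.~Jonsson, \emph{Dynamics of polynomial skew products on $\mathbf{C}^2$}, Math. Ann. \textbf{314} (1999), 403--447.

\bibitem[KL05]{KL05} K.~Khodjasteh and D.~A.~Lidar, \emph{Fault-tolerant quantum dynamical decoupling}, Phys. Rev. Lett. \textbf{95} (2005), 180501.

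\bibitem[Lyu83]{L83} M.~Lyubich, \emph{Some typical properties of the dynamics of rational maps}, Russian Math. Surveys \textbf{38} (1983), no.~5, 154--155.

\bibitem[Lyu97]{L97} M.~Lyubich, \emph{Dynamics of quadratic polynomials, I--II}, Acta Math. \textbf{178} (1997), 185--297.

\bibitem[MSS83]{MSS83} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[Mil06]{M06} J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Ann. of Math. Stud., vol.~160, Princeton University Press, 2006.

\bibitem[Ses99]{S99} O.~Sester, \emph{Hyperbolicit\'e des polyn\^omes fibr\'es}, Bull. Soc. Math. France \textbf{127} (1999), 393--428.

\bibitem[Taf21]{T21} J.~Taflin, \emph{Blenders near polynomial product maps of $\mathbb{C}^2$}, J. Eur. Math. Soc. \textbf{23} (2021), 3555--3589.

\bibitem[VL98]{VL98} L.~Viola and S.~Lloyd, \emph{Dynamical suppression of decoherence in two-state quantum systems}, Phys. Rev. A \textbf{58} (1998), 2733--2744.

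\end{thebibliography}

\end{document}
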